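\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}

\begin{document}

\title[L\'evy groups cannot act pointwise]
{L\'evy groups cannot act pointwise: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Glasner, Tsirelson and Weiss proved that a Borel action of a L\'evy
group which preserves a probability measure fixes almost every point.
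Their proof begins with the Becker--Kechris theorem, which embeds the
action into a continuous action on a compact space. We give a short
proof that takes place on the given Borel space and needs only Baire
category and Fubini's theorem. It also shows, with no use of measure
concentration, that the automorphism group of the Gaussian measure
cannot act pointwise.
\end{abstract}

\maketitle

\section*{Introduction}

This note has three themes: fixed points; compact models; Gaussian
measures.

\begin{description}
\item[Fixed points]
The main theorem of Glasner, Tsirelson and Weiss \cite{GTW} says that
an invariant probability measure for a Borel action of a L\'evy group
is carried by the fixed points. We prove this theorem in its full
generality by covering the other points with countably many explicit
null sets.

\item[Compact models]
The proofs known to us are carried out for a continuous action on a
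compact space, and reach Borel actions through a theorem of Becker and
Kechris. We do without such a model. The space acted upon is never given
a topology.

\item[Gaussian measures]
An orthogonal operator on $l_2$ defines, up to a null set, a
transformation of $\R^\infty$ preserving the standard Gaussian measure.
It is shown in \cite{GTW} that these transformations do not come from a
Borel action, on any version of the probability space. We deduce this
from the same covering and a computation with plane rotations.
\end{description}

We now fix the terms. Throughout, $G$ is a Polish group with unit $e$,
and $X$ is a standard Borel space. An action of $G$ on $X$ is
\emph{Borel} if $(g,x)\mapsto gx$ is a Borel map.

\begin{defn}
A Borel action together with an invariant Borel probability measure
$\mu$ is called a \emph{spatial action}. It is \emph{trivial} if
$\mu$-almost every point is fixed by the whole of $G$.
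\end{defn}

If the identities $ex=x$ and $g(hx)=(gh)x$ are only required almost
everywhere, with a null set that may depend on $g$ and $h$, one speaks
of a \emph{near-action}. A \emph{spatial model} of a near-action is a
spatial action whose induced action on the measure algebra is isomorphic
to the given one. For locally compact $G$ a spatial model always exists
(Mackey \cite{Ma}). An unpublished example of Becker (see
\cite[p.~150]{P1}) and the results of \cite{GTW} show that this fails for
Polish groups.

The argument of \cite{GTW} starts from the following theorem
\cite[Th.~2.6.6]{BK}, which will \emph{not} be used here.

\begin{thm}[Becker and Kechris]\label{BK}
For each Borel action of $G$ on $X$ there is a continuous action of $G$
on a compact metrizable space having an invariant Borel subset that is
equivariantly Borel isomorphic to $X$.
\end{thm}

The Haar measures of compact subgroups are then pushed into the compact
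space, shown by weak compactness to approach point masses, and used to
estimate a decreasing sequence of projections in $L_2(\mu)$. The
statement about compact spaces was later reproved and extended by Pestov
\cite[Th.~5.7]{P2}, Pestov and Schneider \cite{PS} and Schneider
\cite{S}; see also \cite[Sect.~7.1]{P1}. To apply these results to a Borel
action one still needs Theorem \ref{BK}. Recently Avraham-Re'em and
Peterzil \cite{AP} have treated quasi-invariant measures. They use a
stronger form of concentration, which is enough to handle most of the
standard L\'evy groups.

Our proof rests on one definition.

\begin{defn}\label{displace}
An element $k\in G$ \emph{displaces} a set $E\subset X$ if
$kE\cap WE=\emptyset$ for some neighborhood $W$ of $e$.
\end{defn}

In Section 1 we show that, for any Borel action of any Polish group,
countably many displaced sets cover the points that are not fixed. For a
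L\'evy group these sets are null, and the theorem follows. Section 2
applies the covering to whirly actions, and Section 3 treats the
Gaussian measure. The one textbook fact about category that involves a
parameter is proved in Appendix A.

The ingredients have a history. Our displaced sets are intersections of
two Vaught transforms \cite{V}. The idea of recognizing a point $x$ from
the sets $\{g: gx\in A\}$, taken modulo meager sets, comes from the
construction of a universal Borel $G$-space in \cite[Sect.~2.6]{BK}.
Integration over the product of $X$ and a compact subgroup is used in
\cite{GTW}, and in a more general form in \cite{P2}. What we have not
found in the literature is Lemma \ref{cover}, and the observation that
concentration can be applied directly to the sets it produces.

\section{Spatial actions of L\'evy groups are trivial}

Let $d$ be a right-invariant compatible metric on $G$, and write
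$B_\ep(R)=\{g: d(g,R)<\ep\}$. Following Gromov and Milman \cite{GM}, one
calls $G$ a \emph{L\'evy group} if it has compact subgroups
$K_1\subset K_2\subset\dots$, with dense union, whose normalized Haar
measures $m_n$ concentrate: for all Borel sets $R_n\subset K_n$ and all
$\ep>0$,
\begin{equation}\label{levy}
\liminf_n m_n(R_n)>0 \quad\Longrightarrow\quad
\lim_n m_n\bigl(B_\ep(R_n)\bigr)=1 .
\end{equation}
Examples are the unitary and orthogonal groups of $l_2$ with the strong
operator topology, the group of measure preserving transformations of
$[0,1]$, and $L_0([0,1],S^1)$; see \cite[Appendix A]{GTW}.

\begin{thm}[{\cite[Th.~1.1]{GTW}}]\label{main}
Let a L\'evy group $G$ act in a Borel way on a standard Borel space $X$,
preserving a Borel probability measure $\mu$. Then $\mu$-almost every
point of $X$ is fixed by all elements of $G$.
\end{thm}

For $A\subset X$ and $x\in X$ put
\[
A_x=\{g\in G: gx\in A\},\qquad\text{so that}\qquad
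A_{hx}=A_x\,h^{-1}\quad (h\in G).
\]
A set $R\subset G$ is \emph{meager in} an open set $V$ if $V\cap R$ is
meager, and \emph{comeager in} $V$ if $V\setminus R$ is meager. Besides
Baire's theorem (no nonempty open subset of $G$ is meager) we use two
standard facts.
\begin{enumerate}
\item[(a)]
Borel sets have the Baire property. Thus a nonmeager Borel subset of $G$
is comeager in some nonempty open set.
\item[(b)]
If the action is Borel, $A\subset X$ is Borel and $V\subset G$ is open,
then $\{x: A_x \text{ is meager in } V\}$ is Borel (see Appendix A).
\end{enumerate}

The first of our two lemmas involves no measure.

\begin{lem}\label{cover}
Consider a Borel action of a Polish group $G$ on $X$, and let $D$ be
dense in $G$. There are countably many Borel sets, each displaced by an
element of $D$, such that every point outside their union is fixed by
$G$.
\end{lem}

\begin{proof}
We may assume that $D$ is countable. Let $\Vcal$ be a countable base of
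nonempty open subsets of $G$, and $\Acal$ a countable family of Borel
sets separating the points of $X$. For $A\in\Acal$, $V\in\Vcal$ and
$k\in D$ put
\[
E(A,V,k)=\{x\in X: A_x \text{ is comeager in } V
\text{ and meager in } Vk\}.
\]
This set is Borel, by (b) applied to $A$ and to its complement.

It is displaced by $k$, with $W=V^{-1}V$. Indeed, suppose that $z=wx=ky$
with $w\in G$ and $x,y\in E(A,V,k)$. Then $A_z=A_xw^{-1}$ is comeager in
$Vw^{-1}$, while $A_z=A_yk^{-1}$ is meager in $V$. So the open set
$V\cap Vw^{-1}$ is meager, hence empty; that is, $w\notin V^{-1}V$.

Now let $x$ belong to none of the sets $E(A,V,k)$. Then each $A_x$,
$A\in\Acal$, is meager or comeager. Otherwise, by (a), it would be
comeager in a nonempty open set $O$ and meager in a nonempty open set
$O'$. Choosing $k\in D\cap O^{-1}O'$, and then $V\in\Vcal$ inside
$O\cap O'k^{-1}$, we would get $x\in E(A,V,k)$.

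Since $\Acal$ is countable and separates points, it follows that
$g\mapsto gx$ is constant on a comeager set $C\subset G$. Given $h\in G$,
pick $g\in C\cap Ch^{-1}$. Then $ghx=gx$, and so $hx=x$.
\end{proof}

The second lemma involves no category.

\begin{lem}\label{null}
In the setting of Theorem \ref{main}, a Borel set $E$ displaced by some
$k\in\bigcup_n K_n$ has measure zero.
\end{lem}

\begin{proof}
Choose $\ep>0$ such that $kE\cap wE=\emptyset$ whenever $d(w,e)<\ep$. Fix
$x\in X$ and put $R_n=E_x\cap K_n$. For $g,h\in R_n$ the element
$kgh^{-1}$ sends $hx\in E$ to $kgx\in kE$, so that
$d(kg,h)=d(kgh^{-1},e)\ge\ep$. Thus $kR_n$ misses $B_\ep(R_n)$. As soon as
$k\in K_n$ this gives
\[
m_n(R_n)=m_n(kR_n)\le 1-m_n\bigl(B_\ep(R_n)\bigr).
\]
Hence $m_n(R_n)\to0$. For if $m_n(R_n)\ge\del>0$ along a subsequence,
then the right-hand side tends to $0$ along it, by \eqref{levy} with the
remaining $R_n$ replaced by $K_n$.

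This holds for every $x$. By the invariance of $\mu$, Fubini's theorem
and bounded convergence,
\[
\mu(E)=\int_{K_n}\mu(g^{-1}E)\,dm_n(g)
=\int_X m_n(E_x\cap K_n)\,d\mu(x)\longrightarrow 0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Apply Lemma \ref{cover} with $D=\bigcup_n K_n$. The countably many sets
it provides are null by Lemma \ref{null}.
\end{proof}

\begin{remark}
A displaced set contains no fixed point. So the union in Lemma
\ref{cover} is exactly the complement of the set of fixed points, and
that set is Borel. Note also that $X$ need not be standard. We have only
used that the action is jointly measurable and that countably many
measurable sets separate the points.
\end{remark}

\begin{remark}
The completeness of $G$ enters only through Baire's theorem, in Lemma
\ref{cover}. It cannot be dropped. The dense subgroup $\bigcup_n O(n)$
of $O(l_2)$ acts pointwise on $\R^\infty$, preserves the Gaussian
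measure, and fixes only the origin.
\end{remark}

\section{Whirly spatial actions are trivial}

There is another way for displaced sets to be null. It is expressed by
the following notion from \cite[Def.~3.2]{GTW}, which depends only on the
action on the measure algebra.

\begin{defn}
A near-action is \emph{whirly} if, whenever $\mu(A)>0$ and $\mu(B)>0$,
there are elements $g$ arbitrarily close to $e$ with $\mu(gA\cap B)>0$.
\end{defn}

The next statement is obtained in \cite[Prop.~3.3]{GTW} from Theorem
\ref{BK}, by way of $G$-continuous functions. Here it is immediate.

\begin{prop}\label{whirly}
A whirly spatial action of a Polish group is trivial.
\end{prop}

\begin{proof}
If $k$ displaces a Borel set $E$, then $wE\cap kE=\emptyset$ for all $w$
near $e$. As the action is whirly and $\mu(kE)=\mu(E)$, this forces
$\mu(E)=0$. Now use Lemma \ref{cover} with $D=G$.
\end{proof}

\section{The Gaussian measure}

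Let $\ga$ be the standard normal law on $\R$, let $\mu=\ga^\infty$ on
$X=\R^\infty$, and let $e_1,e_2,\dots$ be the usual basis of the real
space $l_2$. The \emph{Gaussian near-action} of $G=O(l_2)$ is given by
the almost everywhere convergent series
\[
(gx)_i=\sum_j \langle ge_j,e_i\rangle\,x_j .
\]
Since $O(l_2)$ is a L\'evy group, Theorem \ref{main} already shows that
this near-action has no spatial model. We give a second proof, which does
not require the L\'evy property.

\begin{thm}[{\cite[Th.~4.1]{GTW}}]\label{gauss}
The Gaussian near-action is whirly.
\end{thm}

As in \cite[Lemma 4.2]{GTW}, we rotate the first few coordinates slightly
toward remote ones. In place of the conditional probabilities used there
we compute a limiting joint law, which is the classical Mehler
(Ornstein--Uhlenbeck) coupling.

\begin{proof}
Let $A,B$ be Borel sets of positive measure and $U$ a neighborhood of
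$e$. Choose $m$ and $\al\in(0,\pi/2)$ such that $U$ contains every $g$
satisfying $\|ge_i-e_i\|\le\al$ for $i\le m$. Put $\al_i=\al$ for
$i\le m$ and $\al_i=\pi/2$ for $i>m$. For $n\ge m$ let $g_n$ rotate the
plane of $e_i$ and $e_{n+i}$ through the angle $\al_i$, for each
$i\le n$, and fix $e_j$ for $j>2n$. Then $g_n\in U$, and with the
appropriate orientations
\[
(g_nx)_i=x_i\cos\al_i+x_{n+i}\sin\al_i\qquad(i\le n).
\]

Let $x,z$ be independent with law $\mu$, and let $\la$ be the law of
$(x,y)$, where $y_i=x_i\cos\al_i+z_i\sin\al_i$ for all $i$. Both marginals
of $\la$ equal $\mu$. The pairs $(x_i,y_i)$ are independent; their law is
a nondegenerate Gaussian measure on $\R^2$ for $i\le m$, and is
$\ga\times\ga$ for $i>m$. So $\la$ is equivalent to $\mu\times\mu$, and
$\la(A\times B)>0$. We claim that
\[
\mu(A\cap g_n^{-1}B)\longrightarrow\la(A\times B).
\]
If $A$ and $B$ depend only on the first $n$ coordinates, the two sides
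are equal, since $x_{n+1},\dots,x_{2n}$ can serve as $z_1,\dots,z_n$. The
general case follows by approximation, because replacing $A,B$ by $A',B'$
changes each side by at most
$\mu(A\bigtriangleup A')+\mu(B\bigtriangleup B')$. Thus
$\mu(g_nA\cap B)>0$ for large $n$.
\end{proof}

\begin{cor}[{\cite[Sect.~1]{GTW}}]
The Gaussian near-action of $O(l_2)$ has no spatial model.
\end{cor}

\begin{proof}
A spatial model would be whirly by Theorem \ref{gauss}, hence trivial by
Proposition \ref{whirly}. Then $O(l_2)$ would act trivially on the measure
algebra. But the operator $-I$ exchanges the sets $\{x_1>0\}$ and
$\{x_1<0\}$.
\end{proof}

\appendix

\section{}

Fact (b) of Section 1 is the case $S=\{(g,x): gx\in A\}$ of a classical
result of Montgomery and Novikov \cite[Th.~16.1]{K}. We include the usual
proof, so that the whole argument is in view. For $S\subset G\times X$
write $S_x=\{g:(g,x)\in S\}$.

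\begin{lem}
If $S\subset G\times X$ is Borel and $V\subset G$ is open, then the set
$M(S,V)=\{x: S_x\text{ is meager in }V\}$ is Borel.
\end{lem}

\begin{proof}
Let $\Scal$ be the family of Borel sets $S$ for which this holds for all
$V$. It contains $O\times A$ for $O$ open and $A$ Borel, since
$M(O\times A,V)$ is $X$ or $X\setminus A$. It is closed under countable
unions and complements, since
\[
M\Bigl(\bigcup_n S_n,V\Bigr)=\bigcap_n M(S_n,V),\qquad
M(S^c,V)=X\setminus\bigcup_{V'\in\Vcal,\ V'\subset V}M(S,V').
\]
Here $\Vcal$ is a countable base of nonempty open sets. The second
identity holds because, by (a) and Baire's theorem, a Borel set fails to
be comeager in $V$ exactly when it is meager in some basic $V'\subset V$.
Therefore $\Scal$ contains all Borel sets.
\end{proof}

\end{document}
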